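\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Upper and lower bounds on the cost of ancilla purification
by braiding and fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Bravyi's scheme for computing with Majorana zero modes, entangling gates
consume an eight-Majorana ancilla that has to be purified by braiding and
fusion. For a target infidelity $\delta$, the best previous protocol uses
$O(\ln^{2.524}(1/\delta))$ noisy copies. We lower the exponent to $2+o(1)$.
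Our protocol replaces the tree of two-copy comparisons by a random circuit,
run in eight identical rows, whose gates are themselves supplied by noisy
ancillas. It works at all fidelities covered by the earlier protocol and,
with Gaussian preprocessing, at every fidelity above one half. We also prove
that every braid-and-fusion protocol needs $\Omega(\ln^{7/6}(1/\delta))$
copies per output. This holds for adaptive protocols and for batches of any
size, even if rejected attempts are free. Constant overhead, which is
attainable for qubit magic states, is therefore impossible here, and so is
logarithmic overhead. Finally, we give a cubic purification round with
fifteen inputs instead of sixteen and a smaller error coefficient.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Exchanges and pairwise fusions of Majorana zero modes are topologically
protected, but they can be simulated classically \cite{nayak,bravyi}.
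Bravyi made them universal by adding two kinds of noisy ancillas and
purifying these with protected operations \cite{bravyi}. The entangling gate
comes from the state
\[
 \ket{a_8}=(\ket{0000}+\ket{1111})/\sqrt2 ,
\]
which occupies eight Majoranas. Its purification is the subject of this
paper.

The tolerable input noise is by now well understood. Bravyi's recurrence
works for even-parity inputs of fidelity above about $0.616$.
\'Cwikli\'nski, Fojcik, and Studzi\'nski reached $0.5995$ with the same
operations \cite{cfs}. Luo and Bakalov then showed that general fermionic
linear optics (FLO) purifies every fixed-parity four-mode state that is not
convex-Gaussian \cite{luo}. For isotropic noise this gives the exact FLO
threshold $1/2$, the boundary of the classically simulable region
\cite{demelo,oszmaniec}.

Much less is known about the cost. Write $L=\ln(1/\delta)$, where $\delta$
is the output infidelity. Bravyi's recurrence needs $O(L^3)$ raw copies. The
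four-layer round of Ref.~\cite{cfs} needs $O(L^{\log_3 16})$, with
$\log_3 16=2.5237\ldots$, and we know of no better bound. For qubit magic
states, the analogous exponent has been brought below one \cite{hastings}
and then to zero \cite{wills} by producing many outputs at once. General
no-go theorems give logarithmic bounds on the total number of copies
\cite{fang}, but do not limit the cost per output in a large batch. It is
natural to ask whether the Majorana ancilla also admits constant overhead.

We improve the exponent and answer this question for braiding and fusion.
Theorem~\ref{thm:upper} gives a protocol of expected cost
\[
 O(L^2\ln^3L).
\]
Theorem~\ref{thm:lower} shows that every braid-and-fusion protocol has cost
\[
 \Omega(L^{7/6})
\]
per output. The optimal exponent thus lies between $7/6$ and $2$. We do not
determine it exactly.

The protocol is related to entanglement purification by hashing \cite{bdsw}
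and by random scrambling circuits \cite{gu}. As in work on random circuits
\cite{harrow,brown,gu}, we follow the weight of an error as a Markov chain.
The difficulty specific to our setting is that braids cannot scramble: they
only permute Majoranas. Each scrambling gate must be paid for with the noisy
resource that we are trying to purify. Conservation of fermion parity,
already used as a source of protection in Majorana codes \cite{btl}, makes
this possible.

The lower bound starts by reducing a measurement record to lines joining
Majoranas. Such lines were used in Ref.~\cite{luo} to exclude purification
under odd-parity noise. For even-parity noise purification is possible, and
we have to bound the number of ancillas needed to keep the outputs far
apart. The tool is a counting inequality in normed binary vector spaces.

Section~\ref{sec:model} sets up the model and the rule for computing checks.
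Section~\ref{sec:fifteen} applies it to a fifteen-block round, and
Sec.~\ref{sec:random} to the random circuit. Both cost bounds are derived in
Sec.~\ref{sec:cost} and discussed in Sec.~\ref{sec:discussion}. Three
lemmas are proved in the Appendices.

\section{Physical setting and fusion networks}\label{sec:model}

A block consists of eight Majorana operators $c_p$, which we label by
$p\in\Ftwo^3$. We identify sets with binary vectors, so that addition of
sets is symmetric difference. For a set $A$ of Majoranas, $c_A$ denotes
their product in a fixed order.

Let $H$ be the extended Hamming code. Its words are the supports of the
affine functions on $\Ftwo^3$: the empty set, the full set, and fourteen
planes. With the labels of Ref.~\cite{cfs}, Appendix~A, the operators $c_B$
with $B\in H$ form the stabilizer group of $\ket{a_8}$, up to signs.

\subsection{Input noise and allowed operations}

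A \emph{fault} of a block is an even subset $x$ of its Majoranas. Up to a
phase, the state $c_x\ket{a_8}$ depends only on the \emph{syndrome}
$s=\sum_{p\in x}p$. The eight syndromes give an orthonormal basis of the
even sector. The source supplies independent copies of the mixture
$\sigma_F$, in which $s=0$ has probability $F$ and each other syndrome has
probability $(1-F)/7$. Random braids turn any even-parity state of fidelity
$F$ into $\sigma_F$ \cite{bravyi}.

A \emph{braid-and-fusion protocol} may request a copy, create a pair of
Majoranas from the vacuum, braid any two Majoranas, measure a bilinear
$-ic_ac_b$ (a fusion), and discard Majoranas. It may use classical
randomness, adapt to earlier outcomes, and reject. These operations are
ideal, as in Ref.~\cite{bravyi}. The \emph{cost} is the expected number of
copies used, including those spent on rejected attempts.

We use one earlier result as a subroutine (Ref.~\cite{cfs}, Corollary~1 and
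Sec.~VI).
\begin{quote}
(P) For fixed $F\geq0.5995$, a braid-and-fusion protocol produces
$\sigma_{F'}$ with $F'\geq1-\eps$ at cost $O(\ln^{\log_3 16}(1/\eps))$.
\end{quote}
For $F>0.616$, Bravyi's bound $O(\ln^3(1/\eps))$ would serve equally well.

\subsection{Checks of a fusion network}\label{sec:checks}

A \emph{fusion network} is a collection of blocks together with a set of
disjoint pairs of their Majoranas. Each pair is fused, and the remaining
Majoranas are called \emph{open}. A set $A$ of Majoranas is \emph{closed} if
it meets every block in a word of $H$ and contains both members or neither
member of every fused pair.

Let $x$ be the union of the faults of all blocks. For closed $A$, the input
is an eigenstate of $c_A$, and the faults multiply the eigenvalue by
\begin{equation}
 (-1)^{|A\cap x|}. \label{eq:sign}
\end{equation}
The operator $c_A$ commutes with all fusions. Up to a known phase, it is a
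product of measured bilinears and of the open Majoranas in $A$. If $A$
contains no open Majorana, the outcomes therefore reveal the sign
\eqref{eq:sign}. We call such a set a \emph{check} and reject if its sign is
negative.

Suppose that exactly eight Majoranas are open, and that each $B\in H$ is the
open part of a closed set $A_B$ depending linearly on $B$. Then the open
Majoranas are left in a joint eigenstate of the $c_B$. Without faults, this
state differs from $\ket{a_8}$ by a product of Majoranas known from the
outcomes. We undo this product by double braids, borrowing one Majorana of a
fresh pair if the product is odd. With faults, the corrected output is
$\ket{a_8}$ exactly when $|A_B\cap x|$ is even for all $B$.

\section{A fifteen-block purification round}\label{sec:fifteen}

The round of Ref.~\cite{cfs} takes sixteen blocks of infidelity $\eps$ to
one of infidelity $(384/343)\eps^3+O(\eps^4)$. A network that is not a tree
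of comparisons improves both numbers.

Take eight row blocks, indexed by $p\in\Ftwo^3$, and seven column blocks,
indexed by the nonzero $i\in\Ftwo^3$. Fuse Majorana $i$ of row $p$ with
Majorana $p$ of column $i$. Majorana $0$ of row $p$ remains open and becomes
output $p$.

\begin{proposition}\label{prop:fifteen}
On fifteen copies of $\sigma_{1-\eps}$, this network accepts with
probability $1-O(\eps)$ and has output infidelity
$\frac57\eps^3+O(\eps^4)$.
\end{proposition}

\begin{proof}
For affine functions $f$ and $g$, the Majoranas at positions $(p,i)$ with
$f(p)g(i)=1$ form a closed set. It is a check if $g(0)=0$, and for $g=1$ it
gives the output stabilizer associated with $f$. Let $t_p$ and $s_i$ be the
row and column syndromes. By Eq.~\eqref{eq:sign}, the network accepts
exactly when
\begin{equation}
 \sum_p t_p=0,\qquad \sum_i s_i\otimes i=\sum_p p\otimes t_p .
 \label{eq:fifteen}
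\end{equation}
The output syndrome is $\sum_i s_i$.

Consider patterns with one, two, or three faulty blocks. The first condition
excludes exactly one faulty row. With no faulty row, the second condition
requires three faulty columns whose labels sum to zero and whose syndromes
are equal. There are $7\cdot7=49$ such patterns. Two faulty rows $p,q$ must
share a syndrome $t$, and the right side of the second condition is then
$(p+q)\otimes t$. This forces one faulty column, with $i=t$ and $s_i=p+q$,
and gives $28\cdot7=196$ patterns. For three faulty rows $p,q,r$, the right
side is $(p+r)\otimes t_p+(q+r)\otimes t_q$, which is nonzero, so they are
rejected.

All $245$ accepted patterns have three faults and a nonzero output syndrome.
Their total probability is $245(\eps/7)^3+O(\eps^4)$.
\end{proof}

Iterating this round would give the exponent $\log_3 15\approx2.465$. To
reach $2$, we let the size of the network grow with the required accuracy.

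\section{Purification with a random circuit}\label{sec:random}

\subsection{A four-Majorana gate from one block}

Call the Majoranas $000,100,010,001$ of a block incoming. To an incoming
label $p$ associate the outgoing label $p+111$. An affine function with
values $a=(a_0,a_1,a_2,a_3)$ on the incoming labels has values
$a_j+\sum_i a_i$ on the corresponding outgoing labels. Thus
\begin{equation}
 H=\{(a,\ a+|a|\,1111):a\in\Ftwo^4\}. \label{eq:systematic}
\end{equation}

Now take $n$ Majoranas, which we call wires, and an ordered set $J$ of four
of them. Fuse these four with the incoming Majoranas of a new block, and let
its outgoing Majoranas take their places. By Eq.~\eqref{eq:systematic}, a
set of wires $a\in\Ftwo^n$ continues through this block as
\begin{equation}
 g_J(a)=a+\ip{a}{J}J . \label{eq:gate}
\end{equation}
This is the action of the quartic gate $\exp(i\pi c_J/4)$ of
Ref.~\cite{bk}, implemented by teleportation. The map $g_J$ is invertible
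and preserves both the inner product and the parity of the weight.

The eight even subsets of the outgoing Majoranas have distinct syndromes. We
may therefore represent any fault of the gate block by an even subset of
$J$, added after the gate.

\subsection{The eight-row network}

Fix an odd $n\geq33$ and put $T=\lceil n^2/6\rceil$. The network is built in
three steps.
\begin{enumerate}
\item Take $n$ blocks, indexed by $j=0,\ldots,n-1$. Majorana $p$ of block
$j$ becomes wire $j$ of row $p$.
\item Draw $J_1,\ldots,J_T$ independently and uniformly among ordered sets
of four distinct wires. Apply the gates $g_{J_1},\ldots,g_{J_T}$ in each of
the eight rows. The sequence is the same in all rows, and every gate in
every row uses its own block.
\item In each row, fuse wires $2j-1$ and $2j$ for $j=1,\ldots,(n-1)/2$.
Wire $0$ of row $p$ is output $p$.
\end{enumerate}
The number of blocks is $N=n+8T\leq2n^2$.

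For $B\in H$ and $a\in\Ftwo^n$, place $a$ in every row $p\in B$ and continue
it through the gates. The resulting set $A(B,a)$ meets each initial block in
$B$ or in the empty set. It meets each gate block in a word of $H$. It ends
on the wires $g(a)$, where $g=g_{J_T}\cdots g_{J_1}$. Hence $A(B,a)$ is a
check when $g(a)=\{2j-1,2j\}$, and we test all these checks. When
$g(a)=\{0\}$, it is the set $A_B$ used for the correction in
Sec.~\ref{sec:checks}.

\begin{proposition}\label{prop:random}
On $N$ copies of $\sigma_{1-\eps}$ with $\eps\leq1/(4n^2)$, the random
network accepts with probability at least $1/2$. Conditioned on acceptance,
its output infidelity is at most $6(n+3)\,2^{-0.15n}$.
\end{proposition}

\subsection{Why the faults are detected}

Fix $B\in H$. Let $y_0\in\Ftwo^n$ have as its $j$th entry the parity of the
overlap of $B$ with the fault of initial block $j$. Let $e_t\subseteq J_t$
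be the sum of the faults of gate $t$ over the rows in $B$. Define
\begin{equation}
 y_t=g_{J_t}(y_{t-1})+e_t . \label{eq:chain}
\end{equation}
Since the gates preserve inner products,
\begin{equation}
 |A(B,a)\cap x|=\ip{g(a)}{y_T}\pmod 2 . \label{eq:overlap}
\end{equation}
The checks for $B$ pass while the output stabilizer $c_B$ is wrong exactly
when $y_T$ lies in
\begin{equation}
 \mathcal A=\{y:\ y(0)=1,\ y(2j-1)=y(2j)\text{ for all }j\}.
 \label{eq:bad}
\end{equation}

Every vector in $\mathcal A$ has odd weight, while every $e_t$ has even
weight. A harmful error must therefore be odd from the beginning, and no
gate fault can erase it. It is exposed to the whole circuit, which almost
certainly spreads it over many wires. It is then unlikely to end in the set
$\mathcal A$, which has only $2^{(n-1)/2}$ elements.
Appendix~\ref{app:weight} makes this quantitative.

\begin{lemma}\label{lem:weight}
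If $B$ is a plane and $\eps\leq1/(4n^2)$, then
$\Pr[y_T\in\mathcal A]\leq(n+3)\,2^{-0.15n}$. The probability is over the
faults and the gates.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
With probability at least $1-N\eps\geq1/2$ no block is faulty, and then the
network accepts. For the full set $B$ we have $y_0=0$, because block faults
are even. Thus $y_T\notin\mathcal A$, and an accepted output has the correct
parity. The full set and the three coordinate planes generate $H$. An
accepted wrong output therefore has $y_T\in\mathcal A$ for one of these
planes. Apply Lemma~\ref{lem:weight} three times and divide by the
acceptance probability.
\end{proof}

\section{Resource cost}\label{sec:cost}

\subsection{A nearly quadratic upper bound}

\begin{theorem}\label{thm:upper}
Fix an even-parity source of fidelity $F\geq0.5995$. As $\delta\to0$, a
braid-and-fusion protocol produces $\ket{a_8}$ with infidelity at most
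$\delta$ at cost
\begin{equation}
 O(L^2\ln^3L),\qquad L=\ln(1/\delta). \label{eq:upper}
\end{equation}
\end{theorem}

\begin{proof}
Choose the smallest odd $n\geq33$ with $6(n+3)2^{-0.15n}\leq\delta$. Then
$n=O(L)$. Use (P) to prepare $N\leq2n^2$ independent blocks of infidelity at
most $1/(4n^2)$, at cost $O(\ln^3n)$ each. Run the random network, and
repeat with new blocks and new gates until it accepts. By
Proposition~\ref{prop:random}, the output has the required accuracy and the
expected number of attempts is at most two. Whether an attempt takes place
depends only on earlier attempts. The total cost is therefore at most twice
the expected cost of one attempt.
\end{proof}

\begin{corollary}
If general FLO operations are allowed, the bound \eqref{eq:upper} holds for
every fixed-parity four-mode source that is not convex-Gaussian. In
particular, it holds for $\sigma_F$ with any $F>1/2$.
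\end{corollary}

\begin{proof}
Theorem~1 of Ref.~\cite{luo} states that FLO converts finitely many copies
of such a source, with positive probability, into a state arbitrarily close
to $\ket{a_8}$. The protocol given there has outputs of the form
$\sigma_{F'}$. Reaching $F'\geq0.6$ thus has a cost independent of $\delta$,
after which Theorem~\ref{thm:upper} applies.
\end{proof}

\subsection{A lower bound for all braid-and-fusion protocols}

We now allow arbitrary adaptive protocols with any number of outputs. Only
the mean infidelity of the individual output blocks is required to be small.

\begin{theorem}\label{thm:lower}
Let $1/8<F<1$ and $0<\delta<1/4$, and put
\begin{equation}
 \beta=\frac{7F}{1-F},\qquad
 k=\left\lfloor\frac{\ln[1/(4\delta)]}{\ln\beta}\right\rfloor .
\end{equation}
Suppose that a braid-and-fusion protocol acts on copies of $\sigma_F$ and,
conditioned on acceptance, returns $M$ blocks of mean infidelity at most
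$\delta$. Then the expected number of copies used in an accepted run is at
least
\begin{equation}
 \frac{M}{12}\,k^{7/6}. \label{eq:lower}
\end{equation}
\end{theorem}

The proof uses two lemmas. The first says that adaptivity leads to nothing
more general than fusion networks. A \emph{record} lists all random choices
and measurement outcomes of a run. We keep discarded Majoranas idle rather
than tracing them out, so that each record has a single Kraus operator $K$
acting on the copies used. The symbol $\doteq$ means equality up to a phase.

\begin{lemma}\label{lem:record}
Each record determines a fusion network on the copies used. The Majoranas
present at the end consist of one \emph{carrier} $\hat a$ for each open
Majorana $a$, together with disjoint \emph{known pairs}. Moreover,
\begin{equation}
 Kc_ac_b\doteq K,\qquad Kc_a\doteq c_{\hat a}K,\qquad c_vc_{v'}K\doteq K
 \label{eq:record}
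\end{equation}
for fused pairs $\{a,b\}$, open Majoranas $a$, and known pairs $\{v,v'\}$,
respectively.
\end{lemma}

The second lemma is geometric. Let $U$ be a finite vector space over $\Ftwo$
with a seminorm, that is, a function $\|\cdot\|:U\to[0,\infty)$ with
$\|0\|=0$ and $\|u+v\|\leq\|u\|+\|v\|$. The distance between $u$ and $v$ is
$\|u+v\|$. A \emph{cell} is a list of eight points of $U$, with repetitions
allowed, that has sum zero and diameter at most one. The \emph{boundary}
$\partial\cC$ of a finite family $\cC$ of cells is the set of points that
occur in it an odd number of times.

\begin{lemma}\label{lem:cells}
Suppose that $\partial\cC=X\sqcup X'$, where $|X|$ is odd and every point of
$X$ is at distance at least $\ell>0$ from every point of $X'$. Then
$|\cC|\geq\ell^{7/6}/20$.
\end{lemma}

Connectivity alone gives $|\cC|\geq\ell$. The stronger bound uses the fact
that each cell sums to zero, which comes from the even parity of the
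ancillas. The lemmas are proved in Appendices~\ref{app:record}
and~\ref{app:cells}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $k\geq1$. Fix an accepted record that uses $N$ copies, and
take its network. Let $U$ be the quotient of $\Ftwo^{8N}$ by the span of the
fused pairs and of the words of $H$ on all blocks. Each input Majorana
defines a point of $U$. Let $\|u\|$ be the least number of blocks whose
faults can add up to $u$. If this number exceeds $k$, or if no such faults
exist, set $\|u\|=k+1$. This is a seminorm.

Call an output block \emph{isolated} if its eight Majoranas are carriers and
each of the corresponding open Majoranas is at distance $k+1$ from every
other open Majorana. We first show that an output block which is not
isolated has infidelity at least $2\delta$, conditioned on the record.

Let $v$ belong to the output block and let $v'$ be any other Majorana. The
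operator $c_vc_{v'}$ anticommutes with some stabilizer of that block. It
therefore maps the target projector to an orthogonal projector. If
$\{v,v'\}$ is a known pair, the final state is invariant under $c_vc_{v'}$,
and the infidelity is at least $1/2$.

Otherwise, the block contains a carrier $\hat a$ with $\|a+a'\|\leq k$ for
another open Majorana $a'$. Choose a fault pattern $x$ on at most $k$ blocks
that equals $a+a'$ in $U$. Then $x$ differs from $\{a,a'\}$ by fused pairs
and stabilizer supports. With $\Psi=\ket{a_8}^{\otimes N}$,
Eq.~\eqref{eq:record} gives
\begin{equation}
 Kc_{x'+x}\Psi\doteq c_{\hat a}c_{\hat a'}Kc_{x'}\Psi
 \label{eq:partner}
\end{equation}
for every fault pattern $x'$. Given $x'$, let $z(x')$ be the probability of
the record. Let $b(x')$ be the joint probability of the record and of the
output block being found orthogonal to the target.
Equation~\eqref{eq:partner} implies
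\[
 b(x')+b(x'+x)\geq z(x').
\]
The prior distribution of the syndromes satisfies
$P(x')\leq\beta^kP(x'+x)$. Summing over syndrome patterns, we get
$\sum Pz\leq(1+\beta^k)\sum Pb$. The conditional infidelity is thus at least
$1/(1+\beta^k)\geq2\delta$.

It follows that, on average over accepted records, at least half of the
outputs are isolated. The expected number of Majoranas in isolated outputs
is at least $4M$.

The eight points of each input block form a cell. The two members of a fused
pair define the same point, so the boundary of the family of all $N$ cells
is the set of points occurring an odd number of times among the open
Majoranas. Let $a$ be an open Majorana carried into an isolated output, and
let $\cC_a$ consist of the cells having a point at distance less than $k/2$
from $a$. Within that open ball, the boundary of $\cC_a$ is exactly $\{a\}$.
Lemma~\ref{lem:cells} with $X=\{a\}$ gives
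$|\cC_a|\geq(k/2)^{7/6}/20$.

The families $\cC_a$ are disjoint, since a common cell would put two of the
points $a$ at distance less than $k+1$. The expectation of $N$ is therefore
at least $4M(k/2)^{7/6}/20\geq Mk^{7/6}/12$.
\end{proof}

\section{Discussion and conclusions}\label{sec:discussion}

Let $\gamma_*$ be the infimum of the exponents $\gamma$ for which braiding
and fusion achieve cost $O(L^\gamma)$ per output. For every fixed
$0.5995\leq F<1$, we have shown that
\begin{equation}
 7/6\leq\gamma_*\leq2 ,
\end{equation}
whether one output or many are produced. The previous upper bound was
$2.5237\ldots$.

The two bounds reflect the same mechanism. A chain of even faults can carry
a fermion from one output Majorana to another without disturbing any check.
Every output Majorana must therefore be separated from all others by a long
stretch of the network. These stretches cannot be shared between outputs,
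which is why batching cannot give constant overhead. By
Lemma~\ref{lem:cells} they also cannot be thin. The random circuit provides
eight such stretches, each of length and width $O(L)$.

The results have several limits. The constants in
Theorem~\ref{thm:upper} are large, and we claim no advantage for the random
circuit at moderate accuracy, where the fifteen-block round is the more
relevant construction. We assumed ideal purification operations, so the
error floor caused by faulty operations \cite{cfs} is not addressed.
Theorem~\ref{thm:lower} concerns unencoded ancillas. It does not bound the
overhead of a computation that keeps its data in an error-correcting code.

Two questions remain open. One is the value of $\gamma_*$. The proof of
Lemma~\ref{lem:cells} uses only the parity and the sum of each cell, and the
full structure of the Hamming code may give a larger exponent. The other is
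whether continuous Gaussian rotations reduce the cost. They take a Majorana
to a superposition of Majoranas, so Lemma~\ref{lem:record} does not apply to
them.

\section*{Data and code availability}
No data or computer calculations were used. All constants are derived in the
text.

\appendix

\section{The weight of a propagating error}\label{app:weight}

We prove Lemma~\ref{lem:weight}. Write $w_t=|y_t|$. The entries of $y_0$ are
independent and identically distributed, and each equals one with
probability at most $\eps$. The pairs $(J_t,e_t)$ are independent of each
other and of $y_0$. The event $e_t\neq0$ is independent of $J_t$ and has
probability at most $4\eps\leq1/100$. Because $J_t$ is a uniformly random
ordered set, the law of the process is invariant under permutations of the
wires.

Only odd $w_0$ can lead to $\mathcal A$, and in that case $w_t\geq1$ for all
$t$. Let $\tau$ be the first time at which $w_t>n/6$. We bound three
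contributions.

\emph{Case $\tau=0$.} Since $4n^2\geq2^{12}$, its probability is at most
$2^n\eps^{n/6}\leq2^{-n}$.

\emph{Case $\tau>T$.} Suppose that the current vector $y$ has weight
$1\leq w\leq n/6$. Put $\xi=w/n$, and let $j$ be the number of wires of the
next gate that lie in $y$. Then
\begin{align*}
 \Pr[j=1]&=4\xi\prod_{i=1}^3\Big(1-\frac{w-1}{n-i}\Big)\\
 &\geq4\xi(1-\xi)^3\geq2.31\,\xi,\\
 \Pr[j=3]&\leq4\xi^3\leq\xi/9,\\
 \Pr[j\geq2]&\leq6\xi^2\leq\xi .
\end{align*}
If $e_t=0$, the weight rises by two for $j=1$, falls by two for $j=3$, and
is otherwise unchanged. If $e_t\neq0$, the weight cannot fall for $j\leq1$,
because the parity on $J_t$ is preserved. For $j\geq2$ it falls by at most
four. In expectation, one step therefore multiplies $2^{-w/2}$ by at most
\[
 1-\frac{0.99\cdot2.31}{2}\,\xi+\frac{\xi}{9}+\frac{3\xi}{100}
 \leq1-\xi\leq1-\frac1n .
\]
By induction, the expectation of $2^{-w_T/2}$ restricted to the event
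$\{w_0\text{ odd},\ \tau>T\}$ is at most $e^{-T/n}$. On this event
$2^{-w_T/2}\geq2^{-n/12}$. Its probability is thus at most
$2^{n/12}e^{-n/6}\leq2^{-0.15n}$.

\emph{Case $1\leq\tau\leq T$.} One step changes the weight by at most four,
so $n/6<w_\tau\leq n/2$. Condition on $\tau$ and on $w_\tau=w$. By
permutation invariance, $y_\tau$ is uniform among the vectors of weight $w$.
The remaining steps form a bijection of $\Ftwo^n$ that is independent of
$y_\tau$. The conditional probability of ending in $\mathcal A$ is therefore
at most
\[
 \frac{|\mathcal A|}{\binom nw}
 \leq(n+1)\,2^{n/2-nh_2(1/6)}\leq(n+1)\,2^{-0.15n}.
\]
Here $h_2$ is the binary entropy, and we used
$\binom nw\geq2^{nh_2(w/n)}/(n+1)$ and $h_2(1/6)>0.65$.

The three contributions add up to at most $(n+3)2^{-0.15n}$. \qed

\section{From a measurement record to a network}\label{app:record}

We prove Lemma~\ref{lem:record} by induction along the record. Once the
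record is fixed, all copies and fresh pairs used in it may be regarded as
present from the start. Initially every input Majorana is open and is its
own carrier, and the fresh pairs are the known pairs.

A braid permutes Majoranas up to signs, so it only relabels carriers and
known pairs. A fusion of $v$ and $w$ replaces $K$ by $\Pi K$, where
$\Pi=(1\pm ic_vc_w)/2$. We have $\Pi c_v\doteq\Pi c_w$, and $\Pi$ commutes
with all other Majoranas. Afterwards $\{v,w\}$ is a known pair. Relations
not involving $v$ or $w$ are preserved, and the others change as follows.

(i) If $v=\hat a$ and $w=\hat b$ are carriers, then
$\Pi Kc_ac_b\doteq\Pi c_vc_wK\doteq\Pi K$. We add $\{a,b\}$ to the fused
pairs of the network.

(ii) If $v=\hat a$ is a carrier and $\{w,w'\}$ is a known pair, then
\[
 \Pi Kc_a\doteq\Pi c_vK\doteq\Pi c_wK\doteq\Pi c_{w'}K=c_{w'}\Pi K .
\]
The new carrier of $a$ is $w'$.

(iii) If $\{v,v'\}$ and $\{w,w'\}$ are distinct known pairs, then
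$c_{v'}c_{w'}\Pi K\doteq\Pi c_vc_wK\doteq\Pi K$. Thus $\{v',w'\}$ becomes a
known pair.

(iv) If $\{v,w\}$ was already a known pair, nothing changes. \qed

\section{Counting the cells}\label{app:cells}

We prove Lemma~\ref{lem:cells} by induction on $\lceil\ell\rceil$, for all
spaces $U$ simultaneously. The idea is to cut the family at a random height.
The points on the cut always have the same sum, so most cuts cannot be
paired off cheaply. Points that are hard to pair are surrounded by many
cells, by the induction hypothesis. We measure the difficulty of pairing by
a matching problem with penalties, in the spirit of prize-collecting
problems \cite{gw}.

\subsection{Short distances}

Join two cells if they share a point. Every connected component has a
boundary of even size, and these boundaries partition $\partial\cC$. Since
$|X|$ is odd, some component contains boundary points of both $X$ and $X'$.
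A chain of cells joins them, so $|\cC|\geq\ell$. This proves the lemma for
$\ell\leq16000$, where $\ell^{1/6}<20$.

Now let $\ell>16000$, and suppose for a contradiction that
$|\cC|<\ell^{7/6}/20$. Put
\[
 R=\ell/16>1000,\qquad I=(0,\,15R-1).
\]
Then $\ell/|I|<1.067$. An overbar will denote the average over $r$ uniform
in $I$.

\subsection{Cuts and matchings}

Let $h(u)$ be the distance from $u$ to $X$. The height $h(C)$ of a cell is
the minimum of $h$ on its points. For $r\in I$, let $\cC_-$ consist of the
cells of height at most $r$, and let $\cC_+$ consist of the others. Define
\[
 Z_r=\partial\cC_-+X=\partial\cC_++X' .
\]
A point with $h\leq r$ belongs neither to $X'$ nor to a cell of $\cC_+$. A
point with $h>r+1$ belongs neither to $X$ nor to a cell of $\cC_-$. Hence
$r<h\leq r+1$ on $Z_r$. Each point of $Z_r$ lies in a cell with height in
$(r,r+1]$, so
\begin{equation}
 \overline{|Z_r|}\leq8|\cC|/|I| . \label{eq:cutsize}
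\end{equation}
Cells have even size and sum zero. Consequently $|Z_r|$ is odd, and the sum
of the points of $Z_r$ is a vector independent of $r$,
\begin{equation}
 \sum_{z\in Z_r}z=\sum_{z\in X}z=:z_* . \label{eq:moment}
\end{equation}

For a partial matching of $Z_r$, let $m$ be the total length of its pairs
and $\nu$ the number of unmatched points. Define
\begin{equation}
 G_r(y)=\min\,(m+y\nu),\qquad y>0, \label{eq:penalty}
\end{equation}
where the minimum is over partial matchings. This function is continuous and
piecewise linear. Except at finitely many $y$, an optimal matching has
\begin{equation}
 \nu=G_r'(y),\qquad m=G_r(y)-yG_r'(y). \label{eq:envelope}
\end{equation}
Only finitely many different sets $Z_r$ occur, so the average $\overline G$
is also piecewise linear.

\subsection{Most cuts are expensive}

The number $\nu$ is odd. If $\nu\geq3$, then $m+R\nu\geq3R$. If there is
just one unmatched point $z$, Eq.~\eqref{eq:moment} gives
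\[
 m\geq\|z_*+z\|\geq|h(z_*)-h(z)|\geq d_r ,
\]
where $d_r$ is the distance from $h(z_*)$ to the interval $[r,r+1]$. In both
cases
\[
 G_r(R)/R\geq3-(2-d_r/R)_+ ,
\]
where $(s)_+=\max(s,0)$. The last term has integral $4R+2$ over all real
$r$. Therefore
\begin{equation}
 \frac{\overline G(R)}{R}\geq3-\frac{4R+2}{15R-1}>2.73 .
 \label{eq:expensive}
\end{equation}

\subsection{Unmatched points require many cells}

Fix $y\in[1000,R]$ and an optimal matching for Eq.~\eqref{eq:penalty}. Two
unmatched points $z,z'$ are at distance at least $2y$, or else matching them
would lower the value. Also, no matched pair $\{a,b\}$ has $\|z+a\|<y$ and
$\|z'+b\|<y$ for distinct unmatched $z,z'$. Replacing it by $\{z,a\}$ and
$\{z',b\}$ would again lower the value.

For unmatched $z$, let $B_z$ be the open ball of radius $y-\frac12$ around
$z$. Let $m_z$ be the total length of the matched pairs that meet $B_z$. By
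the preceding paragraph, each pair meets at most one ball, so
$\sum_z m_z\leq m$.

Let $\cD_z$ consist of the cells of $\cC_+$ that meet $B_z$. These families
are disjoint, because cells have diameter at most one. Their cells have
heights in $(r,r+y+1)$.

The ball $B_z$ does not meet $X'$, since $r+1+y<\ell$. Inside this ball,
$\partial\cD_z$ therefore agrees with $Z_r$. Thus $\partial\cD_z$ is the sum
of $\{z\}$, of the matched pairs meeting $B_z$, and of a set outside $B_z$.

Let $W$ be the span of the vectors $a+b$ for these pairs $\{a,b\}$. Pass to
$U/W$ with the seminorm $\min_{w\in W}\|u+w\|$. Cells remain cells, and the
two ends of each of these pairs cancel in the boundary. Every element of $W$
has seminorm at most $m_z$, so distances decrease by at most $m_z$. If
$m_z<y-\frac12$, the new boundary consists of $z$ and of points at distance
at least $y-\frac12-m_z$ from it. The induction hypothesis gives
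\begin{align*}
 20\,|\cD_z|&\geq\Big(y-\tfrac12-m_z\Big)_+^{7/6}\\
 &\geq y^{7/6}\Big(1-\frac{7}{12y}-\frac{7m_z}{6y}\Big).
\end{align*}
The first inequality is trivial for larger $m_z$, and the second follows
from convexity.

Sum over $z$ and average over $r$. A given cell is counted only for $r$ in
an interval of length $y+1$. Using $20|\cC|<\ell^{7/6}$, we obtain
\begin{align*}
 \Big(1-\frac7{12y}\Big)\overline\nu-\frac{7\,\overline m}{6y}
 &\leq\frac{\ell^{7/6}(y+1)}{y^{7/6}\,|I|}\\
 &\leq1.07\,(\ell/y)^{1/6}.
\end{align*}
Now substitute Eq.~\eqref{eq:envelope}. Since $\overline G'\geq0$ and
$\frac{13}{6}-\frac7{12y}\geq2.166$, we have
\begin{equation}
 2.166\,\overline G'(y)-\frac76\,\frac{\overline G(y)}{y}
 \leq1.07\,(\ell/y)^{1/6} \label{eq:ode}
\end{equation}
at all but finitely many $y\in[1000,R]$.

\subsection{The contradiction}

Compare $\overline G$ with $E(y)=1.7\,\ell^{1/6}y^{5/6}$. This function
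satisfies
\[
 2.166\,E'(y)-\frac76\,\frac{E(y)}{y}>1.08\,(\ell/y)^{1/6}.
\]
Together with Eq.~\eqref{eq:ode}, this shows that
$y^{-\alpha}[\overline G(y)-E(y)]$ is nonincreasing on $[1000,R]$, where
$\alpha=(7/6)/2.166$.

At the left end, the empty matching and Eq.~\eqref{eq:cutsize} give
\[
 \overline G(1000)\leq\frac{8000\,|\cC|}{|I|}<427\,\ell^{1/6},
\]
whereas $E(1000)>537\,\ell^{1/6}$. Hence $\overline G(R)\leq E(R)$, that is,
\[
 \overline G(R)/R\leq1.7\cdot16^{1/6}<2.70 .
\]
This contradicts Eq.~\eqref{eq:expensive} and completes the induction. \qed

\end{document}
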